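\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newcommand{\E}{\mathrm{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\providecommand{\norm}[1]{\lVert{#1}\rVert}
\DeclareMathOperator{\mmse}{mmse}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}

\begin{document}

\title{A Short Proof of Single-Layer Optimality in Gaussian Source Coding with Fading Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source is compressed at a fixed rate for a decoder that also sees the source through a slowly fading Gaussian channel, whose gain is unknown to the encoder. Ng, Tian, Goldsmith, and Shamai showed that one Wyner--Ziv layer minimizes the expected squared error whenever the gain has a continuous, quasiconcave density. A short direct proof is given. For any code, the conditional entropy power of the side information, as a function of the gain, lies under a fixed line and has a minimum slope set by the rate. These two facts imply that one single-layer code does at least as well as the given code on every interval of gains containing the mode. A quasiconcave density is a mixture of such intervals, and the theorem follows. The optimal target state is then found by differentiating in one variable. The proof uses neither the Heegard--Berger theorem nor convex duality, and a single layer is shown to be optimal also for quasiconcave densities that are discontinuous or unbounded.
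\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{W}{hen} the quality of a decoder's side information is uncertain, an encoder can hedge by dividing its rate among several layers, each meant for a different quality. For a Gaussian source whose side information passes through a slowly fading channel, Ng, Tian, Goldsmith, and Shamai \cite[Proposition~5]{ng12} proved that hedging gains nothing if the fading density is continuous and quasiconcave: the expected squared error is smallest when all of the rate targets one fading state, which they specify by an integral equation. Their proof extends the Heegard--Berger rate--distortion function to infinitely many states and works out the optimality conditions of an infinite-dimensional convex program. It then brackets the density between two discretizations, takes limits of the primal and dual values, and checks the sign of the limiting dual variable. In this paper, we replace these steps by a direct comparison. To an arbitrary block code we attach an increasing curve, whose logarithmic derivative is the distortion as a function of the fading state. For a single-layer code, the curve consists of two line segments. If the two curves are made to agree at the mode of the density, then the curve of the arbitrary code is the lower one to the left of the mode and the higher one to the right. This ordering is all that is needed.

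The rate--distortion function for side information of known quality is found in \cite{wz76,wyner78}. Finitely many degraded decoders are treated in \cite{hb85}, and the Gaussian case is developed in \cite{td07,td08}. The single-layer theorem is applied to joint source--channel coding in \cite{eg16}, where it is quoted from \cite{ng12}; we know of no earlier proof other than the original. The estimation-theoretic tools that we use are not new. The I-MMSE relation between mutual information and minimum mean square error (MMSE) is established in \cite{gsv05}. The growth of entropy power along a Gaussian channel is studied in \cite{costa85}, and by means of the MMSE in \cite{gsv06}. Channel codes are analyzed through their MMSE curves in \cite{bs13}. The first inequality of our Lemma~\ref{lem:profile} is a conditional form of the MMSE monotonicity in \cite[Theorem~1]{rp19}, which refines the single-crossing property of \cite{gwsv11}. The second is a continuum counterpart of the Gaussian converse in \cite{td07}. Decomposing a function into its superlevel sets is the standard layer-cake representation \cite{ll01}. What we add is the comparison at the mode (Proposition~\ref{prop:interval}) and the resulting derivation of the theorem.

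Section~\ref{sec:model} defines the coding problem and states the three standard results on which we rely. Section~\ref{sec:profile} gives two constraints that every code obeys. Section~\ref{sec:single} deduces single-layer optimality from them and locates the target state, and Section~\ref{sec:conclusions} concludes.

\section{System Model}
\label{sec:model}

\subsection{Block Codes with Fading Side Information}

The source block $\bX\in\mathbb{R}^n$ has independent $\mathcal{N}(0,\sigma_X^2)$ entries. A code of rate $R_X\geq0$ nats per symbol maps $\bX$ to a message $W$ that takes at most $e^{nR_X}$ values. In fading state $s\geq0$, the decoder has $W$, $s$, and
\begin{align}
\bY_s=\sqrt{s}\,\bX+\bZ
\end{align}
where $\bZ$ is a standard Gaussian vector independent of $\bX$. The state is drawn once per block, independently of $(\bX,\bZ)$, from a probability density function (pdf) $f$ on $[0,\infty)$. The code may depend on $f$ but not on the state. We abbreviate
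\begin{align}
a\triangleq\sigma_X^{-2},\qquad \rho\triangleq e^{-2R_X}.
\end{align}

For a random vector $\bT\in\mathbb{R}^n$ and an observation $U$, let $\mmse(\bT|U)\triangleq\frac1n\E\norm{\bT-\E[\bT|U]}^2$. The best decoder is the conditional mean, so the distortion of a code in state $s$ and its expected distortion are
\begin{align}
D(s)\triangleq\mmse(\bX|W,\bY_s),\qquad \E[D]=\int_0^\infty f(s)D(s)\,ds.
\end{align}
The minimum expected distortion $\E[D]^*$ is the infimum of $\E[D]$ over all $n$ and all codes of rate $R_X$. No structure is imposed on the codes. In particular, all layered codes are included.

\subsection{Rate--Distortion and I-MMSE Relations}

We use three published results. The first is the Gaussian rate--distortion bound \cite{ct06}: for any observation $U$,
\begin{align}
\label{eq:RD}
I(\bX;U)\geq\frac n2\log\frac{\sigma_X^2}{\mmse(\bX|U)}.
\end{align}
The second is the Gaussian Wyner--Ziv theorem for a single known state \cite{wyner78}: for every $t\geq0$ and $\epsilon>0$, there is a code of rate $R_X$ with
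\begin{align}
\label{eq:WZ}
D(t)\leq\frac{\rho}{a+t}+\epsilon.
\end{align}
The third is the I-MMSE relation \cite[Theorem~2]{gsv05}: if $\bT$ is independent of $\bZ$ and $\E\norm{\bT}^2<\infty$, then
\begin{align}
\label{eq:IMMSE}
I(\bT;\sqrt s\,\bT+\bZ)=\frac n2\int_0^s\mmse(\bT|\sqrt r\,\bT+\bZ)\,dr.
\end{align}
Only the elementary direction ``$\leq$'' of (\ref{eq:IMMSE}) is needed, and Appendix~\ref{app:profile} includes its derivation in the form that we use.

\section{Distortion Across Fading States}
\label{sec:profile}

The distortion of a code must fall as the side information improves, and the rate limits how far it can fall. The next lemma, proved in Appendix~\ref{app:profile}, quantifies both effects.

\begin{lemma}
\label{lem:profile}
For every code of rate $R_X$ and all $0\leq t\leq s$,
\begin{align}
\label{eq:decay}
D(s)&\leq\frac{D(t)}{1+(s-t)D(t)}\\
\label{eq:rate}
a\,D(s)\exp\Bigl(\int_0^sD(r)\,dr\Bigr)&\geq\rho.
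\end{align}
\end{lemma}

By (\ref{eq:decay}), $D$ is nonincreasing. Taking $t=0$ and using $D(0)\leq1/a$, we also obtain
\begin{align}
\label{eq:nomessage}
D(s)\leq\frac{1}{a+s}.
\end{align}
Now define
\begin{align}
\label{eq:u}
u(s)\triangleq a\exp\Bigl(\int_0^sD(r)\,dr\Bigr).
\end{align}
Up to the factor $a$, this is the conditional entropy power of $\bY_s$ given $W$. It is locally Lipschitz, with $u'=Du$ almost everywhere. Integrating (\ref{eq:nomessage}), and reading (\ref{eq:rate}) as $u'\geq\rho$, we find
\begin{align}
\label{eq:constraints}
u(0)=a,\qquad u(s)\leq a+s,\qquad u(s)-\rho s\ \text{ is nondecreasing}.
\end{align}
The lower bound on the expected distortion uses nothing about the code beyond (\ref{eq:constraints}).

\section{Single-Layer Rate Allocation}
\label{sec:single}

\subsection{Achievable Distortion}
\label{sec:achievable}

Following \cite{ng12}, let $\mathcal{R}_t$ denote the allocation of the whole rate to one Wyner--Ziv layer designed for state $t$. With $c_t\triangleq(a+t)e^{2R_X}-t$, its distortion in state $s$ and its expected distortion are
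\begin{align}
\label{eq:Dbar}
\bar D_t(s)\triangleq
\begin{cases}
(a+s)^{-1}, & s<t\\
(c_t+s)^{-1}, & s\geq t
\end{cases}
\qquad\qquad
J(t)\triangleq\int_0^\infty f(s)\bar D_t(s)\,ds.
\end{align}
To see that these values are achievable, take a code that satisfies (\ref{eq:WZ}). Then $D(s)\leq\bar D_t(s)+\epsilon$ for all $s$. For $s<t$ this follows from (\ref{eq:nomessage}). For $s\geq t$ it follows from (\ref{eq:decay}), because the map $x\mapsto x/(1+(s-t)x)$ on $x\geq0$ is increasing, has slope at most one, and sends $\rho/(a+t)$ to $\bar D_t(s)$. Hence
\begin{align}
\label{eq:achievable}
\E[D]^*\leq J(t),\qquad t\geq0.
\end{align}

\subsection{Intervals of Fading States}

Substituting $\bar D_t$ for $D$ in (\ref{eq:u}) gives the broken line
\begin{align}
\label{eq:ubar}
\bar u_t(s)=\min\{a+s,\ \ell_t(s)\},\qquad \ell_t(s)\triangleq a+t+\rho(s-t)=\rho(c_t+s).
\end{align}
Thus a single layer follows the ceiling in (\ref{eq:constraints}) up to state $t$, and continues with the least slope that (\ref{eq:constraints}) allows. Among the curves satisfying (\ref{eq:constraints}) that pass through a given point, such a broken line is the highest before that point and the lowest after it. This observation yields the following proposition; the details are in Appendix~\ref{app:interval}.

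\begin{prop}
\label{prop:interval}
For every code of rate $R_X$ and every $m\geq0$, there is a $t\in[0,m]$ such that
\begin{align}
\label{eq:interval}
\int_p^qD(s)\,ds\geq\int_p^q\bar D_t(s)\,ds\qquad\text{for all } 0\leq p\leq m\leq q<\infty.
\end{align}
\end{prop}

\subsection{Quasiconcave Fading Densities}

Suppose that $f$ is quasiconcave, meaning that each superlevel set $L_\alpha\triangleq\{s\geq0: f(s)\geq\alpha\}$ is an interval, possibly empty. For $\alpha>0$, the length of $L_\alpha$ is at most $1/\alpha$. The closures of the nonempty $L_\alpha$, $\alpha>0$, are therefore nested compact intervals, and they have a common point $m$, which we call a mode of $f$. If $f$ is continuous, the modes are just the maximizers of $f$.

The state $t$ in Proposition~\ref{prop:interval} does not depend on $p$ or $q$, so one layer serves all the superlevel sets at once. Integrating over $\alpha$, as is done in Appendix~\ref{app:main}, gives single-layer optimality.

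\begin{prop}
\label{prop:main}
If the fading pdf $f$ is quasiconcave with mode $m$, then a single-layer rate allocation minimizes the expected distortion:
\begin{align}
\label{eq:main}
\E[D]^*=\min_{0\leq t\leq m}J(t).
\end{align}
\end{prop}

It remains to locate the minimum in (\ref{eq:main}). For a continuous pdf, one differentiation leads to the integral equation of \cite{ng12}; see Appendix~\ref{app:target}.

\begin{prop}
\label{prop:target}
Let $f$ be continuous and quasiconcave on $[0,\infty)$, with mode $m$. There exist $\bar s\in[0,m]$ and $\alpha>0$ such that
\begin{gather}
\label{eq:balance}
\int_{\bar s}^\infty\frac{f(s)-\alpha}{\bigl((\sigma_X^{-2}+\bar s)e^{2R_X}+s-\bar s\bigr)^2}\,ds=0\\
\label{eq:level}
f(\bar s)\geq\alpha,\quad\text{with equality if }\bar s>0.
\end{gather}
For every such pair, $\mathcal{R}_{\bar s}$ minimizes the expected distortion, and
\begin{align}
\E[D]^*=\int_0^{\bar s}\frac{f(s)}{\sigma_X^{-2}+s}\,ds+\int_{\bar s}^\infty\frac{f(s)}{(\sigma_X^{-2}+\bar s)e^{2R_X}+s-\bar s}\,ds.
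\end{align}
\end{prop}

In \cite{ng12}, the target $\bar s$ is the left endpoint of $L_\alpha$, with $\alpha$ chosen to satisfy (\ref{eq:balance}). That endpoint lies in $[0,m]$ and satisfies (\ref{eq:level}) by continuity, so Proposition~\ref{prop:target} contains \cite[Proposition~5]{ng12}. Conversely, a state $\bar s\in[0,m]$ that satisfies (\ref{eq:level}) is the left endpoint of $L_\alpha$, unless $f$ is constant on an interval ending at $\bar s$. We use (\ref{eq:level}) so that a solution exists in that case as well: the left endpoint jumps over a flat stretch of $f$ as $\alpha$ varies.

When $m=0$, no equation has to be solved, since (\ref{eq:main}) leaves only $t=0$.

\begin{corr}
If $f$ is nonincreasing, then $\mathcal{R}_0$ is optimal, and
\begin{align}
\E[D]^*=\int_0^\infty\frac{f(s)}{\sigma_X^{-2}e^{2R_X}+s}\,ds.
\end{align}
\end{corr}

This recovers the conclusion of \cite{ng12} that the encoder may disregard the side information under Rayleigh fading. It also covers Nakagami fading with shape parameter below one, whose pdf is unbounded near zero.

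\section{Conclusions}
\label{sec:conclusions}

We gave a direct proof that one layer suffices for Gaussian source coding when the gain of the side-information channel has a quasiconcave pdf. The rate constraint becomes a lower bound on the slope of an entropy power, and the single-layer codes correspond to the broken lines that meet this bound. Quasiconcavity enters the comparison only through the fact that the superlevel sets are intervals around a common point, and continuity is needed only to describe the best target state by an equation. For other densities, the superlevel sets need not be intervals. Our argument does not address the conjecture in \cite{ng12} that the optimal allocation for such densities is still discrete.

\appendices

\section{Proof of Lemma~\ref{lem:profile}}
\label{app:profile}

\begin{IEEEproof}
For (\ref{eq:decay}), we may assume $\delta\triangleq s-t>0$. Give the decoder in state $t$ the extra observation $\bV=\bX+\bZ'/\sqrt\delta$, where $\bZ'$ is a standard Gaussian vector independent of $(\bX,\bZ)$. By the form of the Gaussian likelihood, $(\sqrt t\,\bY_t+\delta\bV)/\sqrt s$ is a sufficient statistic of $(\bY_t,\bV)$ for $\bX$. Jointly with $(\bX,W)$, it has the same distribution as $\bY_s$. Hence $D(s)=\mmse(\bX|W,\bY_t,\bV)$. The estimates $\E[\bX|W,\bY_t]$ and $\bV$ have independent zero-mean errors, so combining them with weights $\theta$ and $1-\theta$ gives
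\begin{align}
D(s)\leq\theta^2D(t)+(1-\theta)^2/\delta.
\end{align}
The choice $\theta=1/(1+\delta D(t))$ yields (\ref{eq:decay}).

For (\ref{eq:rate}), apply (\ref{eq:IMMSE}) conditionally on each value of $W$, and average:
\begin{align}
\label{eq:half}
I(\bX;\bY_s|W)\leq\frac n2\int_0^sD(r)\,dr.
\end{align}
By (\ref{eq:RD}), the chain rule, and $I(\bX;W)\leq H(W)\leq nR_X$,
\begin{align}
\frac n2\log\frac{1}{aD(s)}\leq I(\bX;W)+I(\bX;\bY_s|W)\leq nR_X+\frac n2\int_0^sD(r)\,dr
\end{align}
which rearranges to (\ref{eq:rate}).
\end{IEEEproof}

For completeness, we derive (\ref{eq:half}) by the incremental-channel idea of \cite{gsv05}. Let $\bV_1,\dotsc,\bV_k$ be observations of $\bX$ in state $\delta=s/k$ with independent noises. By sufficiency, the first $j$ of them are equivalent to $\bY_{j\delta}$. Since the Gaussian distribution maximizes entropy for a given mean square error,
\begin{align*}
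I(\bX;\bY_s|W)&=\sum_{j=0}^{k-1}I(\bX;\bV_{j+1}|W,\bV_1,\dotsc,\bV_j)\\
&\leq\frac n2\sum_{j=0}^{k-1}\log\bigl(1+\delta D(j\delta)\bigr)\leq\frac n2\sum_{j=0}^{k-1}\delta D(j\delta).
\end{align*}
As $D$ is bounded and monotone, the last sum tends to $\int_0^sD(r)\,dr$ when $k\to\infty$.

\section{Proof of Proposition~\ref{prop:interval}}
\label{app:interval}

\begin{IEEEproof}
By (\ref{eq:constraints}),
\begin{align}
\ell_0(m)=a+\rho m\leq u(m)\leq a+m=\ell_m(m)
\end{align}
so there is a $t\in[0,m]$ with $\ell_t(m)=u(m)$. The line $\ell_t$ has slope $\rho$. Thus $u-\ell_t$ is nondecreasing, and it vanishes at $m$. For $p\leq m\leq q$, it follows that
\begin{align}
u(p)\leq\min\{a+p,\ \ell_t(p)\}=\bar u_t(p),\qquad u(q)\geq\ell_t(q)\geq\bar u_t(q).
\end{align}
Therefore,
\begin{align}
\int_p^qD(s)\,ds=\log\frac{u(q)}{u(p)}\geq\log\frac{\bar u_t(q)}{\bar u_t(p)}=\int_p^q\bar D_t(s)\,ds.
\end{align}
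\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:main}}
\label{app:main}

\begin{IEEEproof}
Given a code, take $t\in[0,m]$ from Proposition~\ref{prop:interval}. For $\alpha>0$, each nonempty $L_\alpha$ is a bounded interval with endpoints $p\leq m\leq q$. Since $f(s)=\int_0^\infty\mathbf{1}\{s\in L_\alpha\}\,d\alpha$, Tonelli's theorem and (\ref{eq:interval}) give
\begin{align}
\E[D]=\int_0^\infty\!\!\int_{L_\alpha}D(s)\,ds\,d\alpha\geq\int_0^\infty\!\!\int_{L_\alpha}\bar D_t(s)\,ds\,d\alpha=J(t).
\end{align}
The function $J$ is continuous by dominated convergence, so it has a minimum on $[0,m]$. Every code has $\E[D]$ at least this minimum, and (\ref{eq:achievable}) shows that the minimum is achievable.
\end{IEEEproof}

\section{Proof of Proposition~\ref{prop:target}}
\label{app:target}

\begin{IEEEproof}
Let $\beta\triangleq e^{2R_X}-1\geq0$, so that $dc_t/dt=\beta$. Differentiating $J$ in (\ref{eq:Dbar}), and using
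\begin{align*}
\frac1{a+t}-\frac1{c_t+t}=\frac{\beta}{c_t+t}=\beta\int_t^\infty\frac{ds}{(c_t+s)^2}
\end{align*}
we obtain $J'(t)=\beta g(t)$, where
\begin{align}
\label{eq:g}
g(t)\triangleq\int_t^\infty\frac{f(t)-f(s)}{(c_t+s)^2}\,ds=-\int_t^\infty\frac{df(s)}{c_t+s}.
\end{align}
The last expression is a Stieltjes integral, obtained by parts. Both steps are valid because $f$ is continuous, bounded, nondecreasing on $[0,m]$, and nonincreasing on $[m,\infty)$.

Equation (\ref{eq:balance}) says that $g(\bar s)=(f(\bar s)-\alpha)/(c_{\bar s}+\bar s)$. Hence a state $\bar s\in[0,m]$ satisfies (\ref{eq:balance}) and (\ref{eq:level}) for some $\alpha$ exactly when
\begin{align}
\label{eq:stationary}
g(\bar s)\geq0,\quad\text{with equality if }\bar s>0.
\end{align}
Such a state exists, since $g$ is continuous and $g(m)\geq0$. The corresponding $\alpha$ is a weighted average of $f$ over $[\bar s,\infty)$, and so it is positive.

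Finally, for $t\in[0,m]$, (\ref{eq:g}) gives
\begin{align}
(c_t+m)\,g(t)=\int_m^\infty\frac{c_t+m}{c_t+s}\,|df(s)|-\int_t^m\frac{c_t+m}{c_t+s}\,|df(s)|.
\end{align}
As $t$ increases, the positive ratio $(c_t+m)/(c_t+s)$ is nondecreasing for $s\geq m$ and nonincreasing for $s\leq m$, and the range of the second integral shrinks. Thus $(c_t+m)g(t)$ is nondecreasing on $[0,m]$. Together with (\ref{eq:stationary}), this shows that $J'\leq0$ on $[0,\bar s)$ and $J'\geq0$ on $(\bar s,m]$. So $\bar s$ minimizes $J$ on $[0,m]$, and $\E[D]^*=J(\bar s)$ by Proposition~\ref{prop:main}.
\end{IEEEproof}

\end{document}
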